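\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ms}{m_\star}
\newcommand{\us}{u_\star}
\newcommand{\hu}{\widehat u}
\newcommand{\hv}{\widehat v}
\newcommand{\ou}{\overline u}

\begin{document}
\title{Non-quantized collapse and type I blow-up in a doubly degenerate Keller--Segel system with signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
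\maketitle

\begin{abstract}
\noindent
We describe the finite-time singularities of positive radial solutions to
\[
u_t=\na\cdot(uv\na u)-\na\cdot(u^2v\na v),\qquad v_t=\Delta v+u-v
\]
in a disk, under no-flux boundary conditions. This system has the Lyapunov functional and the positive equilibria of the classical Keller--Segel model, whose known radial singularities are of type II and carry the mass $8\pi$. We show that it nevertheless collapses in a different way. Every solution blowing up at a time $T$ forms a Dirac mass of some size $\ms\ge 8\pi$, and the type I bound $\|u(\cdot,t)\|_{L^\infty}\le C/(T-t)$ holds if and only if $\ms>8\pi$. In that case the entire mass $\ms$ sits at the scale $\sqrt{T-t}$, where it obeys a nonlocal heat equation. For each total mass $m>8\pi$, every number in $(8\pi,m)$ occurs as $\ms$. These singularities are stable under radial perturbations, and $\ms$ depends continuously on the initial data.
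\end{abstract}

\section{Introduction}

When chemotactic cells aggregate, one would like to know how many of them end up in the aggregate and how fast it forms. For the planar Keller--Segel model \cite{KS},
\begin{equation}\label{KS}
u_t=\Delta u-\na\cdot(u\na v),\qquad v_t=\Delta v+u-v,
\end{equation}
the answers found so far are rigid. Radial solutions in a disk are global if their mass is below $8\pi$ \cite{NSY}, and each radial blow-up produces a Dirac mass \cite{NSS}. In the example of Herrero and Vel\'azquez \cite{HV}, this Dirac mass has size exactly $8\pi$ and arises from a shrinking equilibrium. Radial blow-up is of type II, that is, $(T-t)\|u(\cdot,t)\|_{L^\infty}$ is unbounded near the blow-up time $T$ \cite{Miz16}. For parabolic-elliptic versions of \eqref{KS}, the quantization of collapse masses is a central theme of \cite{Suz}, and radial singularities have been classified in \cite{Miz22,BC}.

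In models for bacterial colonies, the motility of cells is taken to be proportional to both the cell density and a chemical concentration \cite{Kaw,LMP}. Black and Li \cite{BL} combined this law with signal production and arrived at
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\na\cdot(uv\na u)-\na\cdot(u^2v\na v),\qquad & x\in\Om,\ t>0,\\[1mm]
v_t=\Delta v+u-v, & x\in\Om,\ t>0,\\[1mm]
(uv\na u-u^2v\na v)\cdot\nu=\na v\cdot\nu=0, & x\in\partial\Om,\ t>0,\\[1mm]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), & x\in\Om.
\end{array}\right.
\end{equation}
They constructed global generalized solutions in planar domains for masses below $4\pi$, and below $8\pi$ in the radial case. They also observed that \eqref{KS} and \eqref{0} have the same positive equilibria and the same Lyapunov functional
\[
\F(u,v)=\io u\ln u-\io uv+\frac12\io|\na v|^2+\frac12\io v^2,
\]
and they asked whether the analogy extends to blow-up at larger masses. The finite-time blow-up theorems for quasilinear systems in \cite{CS,CF} do not apply here, because they require a supercritical ratio of sensitivity and diffusivity.

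Our purpose is to determine what the singularities of \eqref{0} look like. Throughout, $\Om=B_R(0)\subset\R^2$, and
\begin{equation}\label{init}
u_0,v_0\in W^{1,\infty}(\Om)\ \mbox{ are radially symmetric and positive in }\bom.
\end{equation}
Then \eqref{0} has a unique classical solution on a maximal interval $[0,T)$. The first result concerns all solutions which blow up.

\begin{theo}\label{theo1}
Assume \eqref{init} and $T<\infty$. Then there are $\ms\in[8\pi,\io u_0)$, $p>1$ and $\us\in L^p(\Om)$ such that
\begin{equation}\label{t1}
u(\cdot,t)\stackrel{\star}{\rightharpoonup}\ms\delta_0+\us\qquad\mbox{in }(C^0(\bom))^\star\mbox{ as }t\nearrow T.
\end{equation}
Moreover, the following holds.
\begin{itemize}
\item[(i)] We have $\ms>8\pi$ if and only if
\begin{equation}\label{t2}
\sup_{t\in(0,T)}(T-t)\|u(\cdot,t)\|_{L^\infty(\Om)}<\infty.
\end{equation}
\item[(ii)] If $\ms>8\pi$, then each sequence $\lam_k\searrow0$ has a subsequence along which
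\begin{align*}
\lam_ku(\sqrt{\lam_k}\,y,T+\lam_ks)&\to\hu(y,s)&&\mbox{in }L^1_{loc}(\R^2\times(-\infty,0)),\\
v(\sqrt{\lam_k}\,y,T+\lam_ks)-v(0,T-\lam_k)&\to\hv(y,s)&&\mbox{in }C^0_{loc}(\R^2\times(-\infty,0)).
\end{align*}
The limit is a classical solution of
\begin{equation}\label{lim}
\hv_s=\Delta\hv+\hu,\qquad \hu=\frac{\ms e^{\hv}}{\int_{\R^2}e^{\hv}},
\end{equation}
and there are $C,\delta>0$ such that $\hu(0,s)\ge\frac1{C|s|}$ and $\hu(y,s)\le C|s|^\delta(|s|+|y|^2)^{-1-\delta}$.
\end{itemize}
\end{theo}

The second result shows that the collapse mass is not quantized: it can be prescribed.

\begin{theo}\label{theo2}
\begin{itemize}
\item[(i)] The data for which $T<\infty$ and $\ms>8\pi$ form an open subset of the class \eqref{init}, with respect to the norm of $(W^{1,\infty}(\Om))^2$. On this set, $T$ and $\ms$ are continuous.
\item[(ii)] Whenever $8\pi<M<m$, there exist smooth data satisfying \eqref{init} such that
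\[
\io u_0=m,\qquad T<\infty\qquad\mbox{and}\qquad\ms=M.
\]
\end{itemize}
\end{theo}

\noindent{\bf Remark.}\quad{\bf(i)} As a by-product, solutions emanating from \eqref{init} are global if $\io u_0\le8\pi$, while blow-up occurs at each larger mass. Thus \eqref{KS} and \eqref{0} have the same radial mass threshold, but they differ in the size, the rate and the shape of their singularities.\smallskip

{\bf(ii)} Equation \eqref{lim} was studied by Wolansky \cite{Wol97,Wol04} as the limit of \eqref{KS} in which cells move infinitely fast. For its Dirichlet problem in a disk, Kavallaris and Suzuki \cite{KaSu} proved radial single-point blow-up at every mass above $8\pi$. These works are the closest precedent for non-quantized concentration. In them the relation between $\hu$ and $\hv$ is part of the model. In \eqref{0} it holds only approximately, in a region that shrinks to a point and exchanges mass with its surroundings.\smallskip

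{\bf(iii)} We do not decide whether the borderline value $\ms=8\pi$ is ever attained, nor whether the limits in Theorem~\ref{theo1}(ii) are exactly self-similar. Radial symmetry is used throughout.\bigskip

\noindent{\bf Main ideas.}\quad
An aggregate of diameter $r$ equilibrates within a time of about $r^4$, whereas the signal needs the time $r^2$ to respond. Hence $u$ should be close to a multiple of $e^v$ near the origin. An energy--dissipation inequality makes this quantitative (Lemmas~\ref{lem_en} and \ref{lem_G}).

The central step is to show that outside the core, $e^v$ decays at least like $r^{-2-2\delta}$ (Lemma~\ref{lem_steep}). The slope of $v$ at a given scale is a time average of the mass that the core held earlier. If this average were too small, an argument in the spirit of Riesz's rising sun lemma would produce a time after which the core dissolves.

Given this decay, Kato's inequality and a barrier of constant flux show that the mass outside the core is uniformly integrable (Lemma~\ref{lem_out}). Rescaled solutions therefore converge to solutions of \eqref{lim} which carry exactly the mass $\ms$. A Liouville property of these limits (Lemma~\ref{lem_Liou}) yields the type I bound, following a principle known from semilinear heat equations \cite{PQS}. Our mass estimates are uniform over a class containing concentrating data, so that Theorem~\ref{theo2}(ii) results from the intermediate value theorem.

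\section{Local solutions and basic estimates}\label{s2}

We regard radial functions as functions of $r=|x|$ when convenient, and we write
\[
\F(t):=\F(u(\cdot,t),v(\cdot,t)),\qquad g:=u_r-uv_r,\qquad D(t):=\|g(\cdot,t)\|_{L^2(\Om)}+\|v_t(\cdot,t)\|_{L^2(\Om)}.
\]

\begin{lem}\label{lem_loc}
Assume \eqref{init}. There are $T\in(0,\infty]$ and a unique positive radial classical solution of \eqref{0}, with $u,v\in C^0(\bom\times[0,T))\cap C^{2,1}(\bom\times(0,T))$, such that $u$ is unbounded if $T<\infty$. It satisfies
\begin{equation}\label{energy}
\io u(\cdot,t)=\io u_0\quad\mbox{and}\quad\F(t)+\int_0^t\io(v_t^2+vg^2)=\F(0)\qquad\mbox{for all }t\in(0,T).
\end{equation}
If data as in \eqref{init} converge to $(u_0,v_0)$ in $(W^{1,\infty}(\Om))^2$ and $t<T$, then the corresponding solutions eventually exist beyond $t$, and at time $t$ they converge to $(u,v)(\cdot,t)$ in $(W^{1,4}(\Om))^2$.
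\end{lem}
\proof
Positive data are of the form treated in \cite[Lemmas 2.1 and 3.1]{BL}, which contain all claims but the last. The last one holds because \eqref{0} generates a local semiflow on the positive pairs in $(W^{1,4}(\Om))^2$ \cite[Section 14]{Amann}.
\qed

We need estimates which remain valid as the initial data concentrate. For $A\ge1$, let $\mathcal I(A)$ consist of all data as in \eqref{init} such that
\[
\io u_0\le A,\qquad v_0\ge\frac1A,\qquad\F(u_0,v_0)\le A,\qquad\|v_0-(1-\Delta)^{-1}u_0\|_{W^{1,\infty}(\Om)}\le A,
\]
where $\Delta$ is the Neumann Laplacian, and such that for some $\ell\in(0,R]$,
\[
u_0\le A\ell^{-2}\mbox{ in }\Om,\qquad u_0\le A\mbox{ in }\Om\setminus B_\ell,\qquad\mbox{and either }\ell=R\mbox{ or }\int_{B_\ell}u_0\ge8\pi.
\]
Any data as in \eqref{init} belong to $\mathcal I(A)$ for large $A$, with $\ell=R$. From now on we assume $(u_0,v_0)\in\mathcal I(A)$. Unless stated otherwise, positive constants $c$ and $C$, and those implicit in $O(1)$, depend only on $A$ and $R$. Further dependencies are shown by subscripts.

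We extend $u$ by $u(\cdot,t):=u_0$ for $t<0$. With $z_0:=v_0-(1-\Delta)^{-1}u_0$, we then have
\begin{equation}\label{duh}
v(\cdot,t)=e^{t(\Delta-1)}z_0+\int_0^\infty e^{s(\Delta-1)}u(\cdot,t-s)\,ds.
\end{equation}
We recall from \cite[Lemma 1.3]{Win10} that
\begin{equation}\label{sg}
\|\na e^{s\Delta}f\|_{L^q}\le C_{p,q}\big(1+s^{-\frac12-\frac1p+\frac1q}\big)\|f\|_{L^p}\quad(1\le p\le q),\qquad\|\na e^{s\Delta}f\|_{L^3}\le C\|\na f\|_{L^3}.
\end{equation}
Let $\Gamma(y,s):=\frac1{4\pi s}e^{-|y|^2/4s}$, and define
\[
w(s,t):=s\io\Gamma(y,s)u(y,t)\,dy\qquad\mbox{and}\qquad V(\sigma,t):=\int_\sigma^{R^2}w(s,t-s)\frac{ds}s,\quad\sigma\in[0,R^2].
\]
Note that $0<w\le A$ and that $w$ is nondecreasing in $s$. The function $V$ records the profile of $v$ up to a bounded error.

\begin{lem}\label{lem_V}
For $x\in\bom$, $\sigma\in(0,R^2]$ and $0\le t<\min\{T,A\}$,
\begin{equation}\label{V}
|v(x,t)-V(|x|^2,t)|\le C,\qquad0\le-\sigma V_\sigma(\sigma,t)\le A,\qquad\sigma|V_t(\sigma,t)|\le C.
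\end{equation}
Moreover,
\begin{equation}\label{v}
c\le v(r,t)\le C\ln\frac{eR}r\qquad\mbox{and}\qquad v(r,t)\le v(s,t)+C\qquad\mbox{for }0<s\le r\le R.
\end{equation}
\end{lem}
\proof
The bound for $V_\sigma$ is clear. That for $V_t$ follows by writing $V=\int_{t-R^2}^{t-\sigma}\io\Gamma(y,t-t')u(y,t')\,dy\,dt'$ and using $|\Gamma_s|\le Cs^{-2}$.

By \eqref{duh} and \eqref{sg}, $v$ is bounded in $W^{1,3/2}(\Om)$, and hence, being radial, on $\{|x|\ge\frac R2\}$. So let $|x|\le\frac R2$. The difference between the Neumann heat kernel and $\Gamma(x-y,s)$ solves the heat equation in $(y,s)$ with zero initial data and bounded Neumann data. It is therefore bounded for $s\le R^2$, and \eqref{duh} gives
\[
v(x,t)=\int_0^{R^2}\io\Gamma(x-y,s)u(y,t-s)\,dy\,ds+O(1).
\]
For $s\le|x|^2$, the mean of $\Gamma(x-\cdot,s)$ over any circle about the origin is at most $C/(|x|\sqrt s)$. For $s\ge|x|^2$, we have $|\Gamma(x-y,s)-\Gamma(y,s)|\le C|x|s^{-3/2}$. Integrating these two bounds proves \eqref{V}. Finally, \eqref{v} follows from \eqref{V} and $v\ge e^{-t}/A$.
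\qed

The use of energy--dissipation inequalities to detect blow-up goes back to \cite{Win13} and, in disks, to \cite{MW}. The next lemma adapts to \eqref{0} the logarithmic inequality obtained for \eqref{KS} in \cite{MLL}. It rests on the same identity for the local mass.

\begin{lem}\label{lem_en}
We have $\min\{T,A\}-t\le Ce^{c\F(t)}$ for $0\le t<\min\{T,A\}$.
\end{lem}
\proof
Fix $t>0$, and let $r_0:=(1+R^{-1}+D(t))^{-1}$. For $r\le r_0$ put
\[
U(r):=\int_0^rus\,ds,\qquad W(r):=-rv_r,\qquad\phi(r):=r^2u.
\]
Since $W=U-\int_0^r(v+v_t)s\,ds$, we have $|W-U|\le Cr/r_0$. Integrating the identity $\phi_r=(2-W)U_r+r^2g$ therefore gives
\begin{equation}\label{poh}
\Big|\phi-\frac12U(4-U)\Big|\le c_1\frac r{r_0}.
\end{equation}
This has two consequences. First, $U\le4+Cr/r_0$, so that $\widetilde v:=v-v(r_0)$ satisfies $-C\le\widetilde v\le4\ln\frac{r_0}r+C$ in $B_{r_0}$. Second,
\[
\int_{B_{r_0}}u\ln\phi=2\pi\int_0^{r_0}\phi\ln\phi\,\frac{dr}r\ge-C.
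\]
Indeed, where $\phi\le2c_1r/r_0$ we use $\phi\ln\phi\ge-\sqrt\phi$. Elsewhere $0<U<4$ and $\phi\ge\frac13U(4-U)$, and we substitute $\phi\frac{dr}r=dU$.

As $\|\widetilde v\|_{L^2(B_{r_0})}\le Cr_0$, we have $\int_{B_{r_0}}|\na v|^2=\int_{B_{r_0}}(u-v-v_t)\widetilde v\ge\int_{B_{r_0}}u\widetilde v-C$. Together with \eqref{v}, this yields
\[
\F(t)\ge\int_{B_{r_0}}u\Big(\ln u-\frac{\widetilde v}2\Big)-C\ln\frac e{r_0}\ge\int_{B_{r_0}}u\ln\phi-C\ln\frac e{r_0}\ge-C\ln(2+D(t)).
\]
By \eqref{energy} and \eqref{v}, $\F'\le-cD^2$. Hence $\F'\le-ce^{-c\F}$ whenever $\F\le-C$, and an integration proves the claim at such times. At all other times it is trivial.
\qed

\emph{For the rest of the paper, except in the proof of Theorem~\ref{theo2}, we assume that $T\le A$.} Then Lemma~\ref{lem_en} and \eqref{energy} imply
\begin{equation}\label{D}
\int_0^tD^2\le C\ln\Big(2+\frac1{T-t}\Big)\quad\mbox{for }t\in(0,T),\qquad\mbox{and}\qquad\|D\|_{L^{7/4}((0,T))}\le C.
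\end{equation}
The second bound follows from the first by H\"older's inequality on dyadic intervals.

To express that $u$ is nearly proportional to $e^v$, for $K\ge2$ and $0<\sigma\le R^2/K$ we set
\[
P(\sigma,t):=\sigma e^{V(\sigma,t)}\qquad\mbox{and}\qquad q_K(\sigma,t):=\frac{P(\sigma,t)}{\int_\sigma^{K\sigma}e^{V(s,t)}ds}.
\]
The first definition is used for all $\sigma\le R^2$. The quantity $q_K$ is nonincreasing in $K$, and $q_K\le C$ by \eqref{V}.

\begin{lem}\label{lem_G}
Let $t\in(0,T)$, $0<s\le r\le R$, $K\ge2$ and $0<\sigma\le R^2/K$. Then at time $t$,
\begin{gather}
\big|u(r)-e^{v(r)-v(s)}u(s)\big|\le CD\sqrt{\ln(r/s)},\label{G1}\\
u(r)\le C(r^{-2}+D),\label{G2}\\
u(r)\le Ce^{(V(r^2)-V(\sigma))_+}\Big\{\frac{q_K(\sigma)}\sigma+C_KD\Big(1+\Big|\ln\frac{r^2}\sigma\Big|\Big)\Big\}.\label{G3}
\end{gather}
\end{lem}
\proof
We integrate $(ue^{-v})_r=ge^{-v}$ over $(s,r)$ and use \eqref{v} and the Cauchy--Schwarz inequality to obtain \eqref{G1}. Averaging \eqref{G1} over $s\in(\frac r2,r)$ gives \eqref{G2}. If $r^2\le\sigma$, we integrate $e^{v(r')-v(r)}u(r)\le u(r')+CD\sqrt{\ln(r'/r)}$ over the annulus $\sigma<r'^2<K\sigma$ and find
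\[
u(r)e^{-V(r^2)}\int_\sigma^{K\sigma}e^V\le C+CK\sigma D\sqrt{\ln(K\sigma/r^2)}.
\]
This implies \eqref{G3}. The case $r^2>\sigma$ follows from the case $r^2=\sigma$ and \eqref{G1}.
\qed

\section{Steepness of the signal outside the core}\label{s3}

We measure the squared radius of the core by
\[
\lam(t):=\max\{\sigma\in[0,R^2]:\ a(\sigma,t)\le1\},\qquad\mbox{where }\ a(\sigma,t):=V(0,t)-V(\sigma,t).
\]
Since $a$ is continuous and strictly increasing in $\sigma$, the function $\lam$ is positive and continuous on $[0,T)$. Our first observation is that a core dissolves if $q_K$ is small at all small scales.

\begin{lem}\label{lem_dis}
There is $q_0>0$ such that for each $K\ge2$ one can find $\sigma_K\in(0,R^2/K]$ with the following property. If $0\le t_0<t_1<T$, $t_1-t_0\le\sigma_K$ and $q_K(\sigma,t_0)\le q_0$ for all $\sigma\in(0,t_1-t_0]$, then $a(t_1-t_0,t_1)\le\frac12$.
\end{lem}
\proof
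The function $b(t):=a(t-t_0,t)$ is continuous on $[t_0,t_1]$, with $b(t_0)=0$. Suppose that $b\le1$ on $[t_0,t]$, and let $\tau:=t-t_0$. For $s\in(0,\tau)$ we apply \eqref{G3} at time $t-s$ with $\sigma=\tau-s$. The exponential factor is at most $e^{b(t-s)}\le e$, and $q_K(\sigma,t-s)\le Cq_0$ by \eqref{V}. Since also $w\le A$,
\[
\io\Gamma(y,s)u(y,t-s)\,dy\le\min\Big\{\frac As,\frac{Cq_0}{\tau-s}\Big\}+C_KD(t-s)\Big(1+\Big|\ln\frac s{\tau-s}\Big|\Big).
\]
We bound the minimum by the geometric mean, integrate over $s\in(0,\tau)$ and use \eqref{D}. This gives $b(t)\le C\sqrt{q_0}+C_K\sigma_K^{3/7}$, which is at most $\frac12$ if first $q_0$ and then $\sigma_K$ are chosen small. The claim follows by continuity.
\qed

Scales larger than $\sqrt t$ are controlled by the initial data.

\begin{lem}\label{lem_init}
There is $c_1>0$ such that $\max\{\lam(t),t\}\ge c_1\ell^2$ for all $t\in[0,T)$. Moreover, $\lam(0)\le C\ell^2$ and
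\begin{equation}\label{V0}
V(\sigma,0)-V(\sigma',0)\ge2\ln\frac{\sigma'}\sigma-C\qquad\mbox{for }c_1\ell^2\le\sigma\le\sigma'\le R^2.
\end{equation}
\end{lem}
\proof
For $t\le0$ we have $w(s,t)\le As/\ell^2$. Hence $a(\ell^2/A,0)\le1$, and $q_K(\sigma,0)\le\frac e{K-1}$ whenever $K\sigma\le\ell^2/A$. With $K$ fixed and large, Lemma~\ref{lem_dis} shows that $a(t,t)\le\frac12$ for $t\le c_1\ell^2$, if $c_1$ is small. For such $t$, it follows that $a(c_1\ell^2,t)\le\frac12+Ac_1\le1$, which proves the first claim. The other two are trivial if $\ell=R$. Otherwise they follow from $w(s,t)\ge2e^{-\ell^2/4s}$ for $t\le0$.
\qed

Next we show that if $q_K$ is small at a scale outside the core, then $P$ grows towards the origin.

\begin{lem}\label{lem_neck}
There are $L\ge e$ and $\eps\in(0,1)$ such that for each $K\ge2$ one can find $\sigma_K'\in(0,R^2/K]$ with the following property. If $L\lam(t)\le\sigma\le\min\{\sigma'_K,t\}$ and $q_K(\sigma,t)\le\eps$, then $P(\sigma/L,t)\ge eP(\sigma,t)$.
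\end{lem}
\proof
Let
\[
c_0:=A+2,\quad\alpha:=\min\Big\{1,\frac{q_0}{2e^{c_0}}\Big\},\quad K_0:=e^{1/\alpha},\quad\kappa:=\frac\alpha{2c_0},\quad\ln L:=\frac2\alpha(3c_0+2).
\]
We shall choose $\eta\le\kappa/(K_0L)$, then $\eps\le\eta/2$, and finally $\sigma_K'$; only the last choice depends on $K$. Put $K':=K/\eta$, and require from the outset that $\sigma_K'\le\min\{\sigma_{K'},\eta^2R^2/K\}$.\smallskip

{\bf Claim 1.} We have $q_{K'}(\tau,t')\le C_\eta\eps$ for $\tau\in[\eta\sigma,\sigma/\eta]$ and $t'\in[t-\sigma,t]$.\smallskip

Let $Y:=\int_\sigma^{K\sigma}e^{V(s,t)}ds$. Then $\int_\sigma^{\sigma/\eta}e^{V(s,t)}ds\le P(\sigma,t)/\eta\le Y/2$. Hence \eqref{V} gives
\[
\int_\tau^{K'\tau}e^{V(s,t')}ds\ge c\int_{\sigma/\eta}^{K\sigma}e^{V(s,t)}ds\ge\frac c2Y\qquad\mbox{and}\qquad P(\tau,t')\le C_\eta P(\sigma,t)\le C_\eta\eps Y,
\]
as claimed. We require $\eps$ to be so small that the bound in Claim~1 is at most $q_0$.\smallskip

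Now let $h(s):=w(\sigma,t-s)$ and $H(\theta):=\int_0^\theta(h(s)-1-\alpha)\,ds$, so that $|H'|\le c_0$.\smallskip

{\bf Claim 2.} For each $\theta\in[\sigma/L,\sigma]$ there is $\theta'\in(\theta,(1+\kappa)\theta]$ with $H(\theta')>H(\theta)$.\smallskip

Otherwise $\widetilde H(s):=H(\theta+s)-H(\theta)\le0$ on $[0,\kappa\theta]$. Let $t_0:=t-\theta\ge0$. For $s\le\sigma$ we have $w(s,t_0-s)\le h(\theta+s)$. An integration by parts thus shows that for $0<\tau\le\tau'\le\kappa\theta$,
\[
V(\tau,t_0)-V(\tau',t_0)-(1+\alpha)\ln\frac{\tau'}\tau\le\Big[\frac{\widetilde H(s)}s\Big]_\tau^{\tau'}+\int_\tau^{\tau'}\frac{\widetilde H(s)}{s^2}ds\le c_0.
\]
For $\tau\le\kappa\theta/K_0$, this implies
\[
q_{K'}(\tau,t_0)\le q_{K_0}(\tau,t_0)\le\frac{e^{c_0}\alpha}{1-K_0^{-\alpha}}\le q_0.
\]
For $\kappa\theta/K_0\le\tau\le\theta$, Claim~1 gives $q_{K'}(\tau,t_0)\le q_0$ as well. By Lemma~\ref{lem_dis}, $a(\theta,t)\le\frac12$. This contradicts $\lam(t)\le\theta<R^2$ and proves Claim~2.\smallskip

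Let $s\in[\sigma/L,\sigma]$. By Claim~2, the maximum of $H$ over $[\sigma/L,(1+\kappa)s]$ is attained to the right of $s$. Therefore $H(s)\ge H(\sigma/L)-c_0\kappa s\ge-c_0\sigma/L-\frac\alpha2s$, and integrating by parts again we find
\begin{equation}\label{n1}
\int_{\sigma/L}^\sigma h(s)\frac{ds}s\ge\Big(1+\frac\alpha2\Big)\ln L-3c_0=\ln L+2.
\end{equation}
It remains to replace $h(s)$ by $w(s,t-s)$. The difference of the two Gaussian weights is at most $L\eta$ if $|y|^2\le\eta\sigma$, and at most $4\eta$ if $|y|^2\ge\sigma/\eta$. By Claim~1 and \eqref{G3}, applied with $K'$ at the scale $|y|^2$, the mass of $u(\cdot,t-s)$ in between is at most $C_\eta\eps+C_{K,\eta}\sigma D(t-s)$. Using \eqref{D}, we get
\[
\int_{\sigma/L}^\sigma\big(h(s)-w(s,t-s)\big)\frac{ds}s\le(4AL\eta+C_\eta\eps)\ln L+C_{K,\eta}\sigma^{3/7}\le1
\]
for suitable $\eta$, $\eps$ and $\sigma_K'$. With \eqref{n1} this gives $V(\sigma/L,t)-V(\sigma,t)\ge\ln L+1$.
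\qed

Where $q_K$ is not small, the integral of $e^V$ grows geometrically instead. Combining both effects leads to our main estimate.

\begin{lem}\label{lem_steep}
There is $\delta\in(0,1]$ such that for all $t\in[0,T)$,
\begin{equation}\label{steep}
V(\sigma,t)-V(\sigma',t)\ge(1+\delta)\ln\frac{\sigma'}\sigma-C\qquad\mbox{whenever }\lam(t)\le\sigma\le\sigma'\le R^2.
\end{equation}
\end{lem}
\proof
Let $K=L^n$, with $n$ to be fixed, and suppose that $K\lam(t)\le S\le\min\{\sigma_K',t\}$. For $0\le j\le n$ put
\[
s_j:=L^{-j}S,\qquad P_j:=P(s_j,t),\qquad Y_j:=\int_{s_j}^Se^{V(s,t)}ds,\qquad Q_j:=\frac{Y_j}{P_j}.
\]
The monotonicity of $V$ gives $P_j\le LP_{j+1}$ and $Y_j+\frac12P_j\le Y_{j+1}\le Y_j+LP_{j+1}$. In particular,
\[
Q_0=0\qquad\mbox{and}\qquad Q_{j+1}\le L+\frac{P_j}{P_{j+1}}Q_j.
\]
Let $j<n$. If $Q_j\ge1/\eps$, then $q_K(s_j,t)\le\eps$, and Lemma~\ref{lem_neck} yields $Q_{j+1}\le L+Q_j/e$. Otherwise $Q_{j+1}\le L+L/\eps$. By induction, $Q_j\le c_2:=2L/\eps$ for all $j\le n$. It follows that $Y_{j+1}\ge(1+\frac1{2c_2})Y_j$, and hence
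\[
P_n\ge\frac{Y_n}{c_2}\ge\frac1{2c_2}\Big(1+\frac1{2c_2}\Big)^{n-1}P_0.
\]
Since $c_2$ does not depend on $n$, we can fix $n$ such that $P(S/K,t)\ge eP(S,t)$. Iterating this inequality proves \eqref{steep}, with $\delta:=1/\ln K$, in the case $\sigma'\le\min\{\sigma_K',t\}$.

It remains to treat $\sigma\ge\min\{\sigma_K',t\}$, for the general case follows by splitting $[\sigma,\sigma']$. If $\sigma\ge\sigma_K'$, then $\sigma'/\sigma\le C$ and there is nothing to prove. If $\sigma\ge t$, then $\sigma\ge c_1\ell^2$ by Lemma~\ref{lem_init}, and \eqref{steep} follows from \eqref{V0} and \eqref{V}.
\qed

\begin{cor}\label{cor_v}
For all $t,t'\in[0,T)$,
\begin{align}
|v(r,t)-v(0,t)|&\le C&&\mbox{if }r\le\sqrt{\lam(t)},\label{v1}\\
(2+2\delta)\ln\frac rs-C\le v(s,t)-v(r,t)&\le C\ln\frac{er}s&&\mbox{if }\sqrt{\lam(t)}\le s\le r\le R,\label{v2}\\
|v(r,t)-v(r,t')|&\le C&&\mbox{if }|t-t'|\le r^2\le R^2,\label{v3}
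\end{align}
and
\begin{equation}\label{v4}
\lam(t)\le C\big(\lam(t')+|t-t'|\big).
\end{equation}
\end{cor}
\proof
The first three estimates follow from \eqref{V} and \eqref{steep}. Let $\sigma:=\lam(t')+|t-t'|$. If $K$ is large and $K\sigma\le R^2$, then $a(K\sigma,t)\ge V(\sigma,t')-V(K\sigma,t')-C\ge\ln K-C>1$. In any case $\lam(t)\le K\sigma$.
\qed

\section{A pointwise bound for $u$}\label{s4}

The running minimum $\ul(t):=\min_{[0,t]}\lam$ controls the cell density. We use De Giorgi's method, localized so that the unbounded factor $v$ in the diffusivity causes no loss.

\begin{lem}\label{lem_inf}
For all $t\in[0,T)$,
\begin{equation}\label{inf}
\|u(\cdot,t)\|_{L^\infty(\Om)}\le\frac C{\ul(t)}\qquad\mbox{and}\qquad\lam(t)\le C(T-t).
\end{equation}
\end{lem}
\proof
Fix $t_1<T$ and write $\ul:=\ul(t_1)$. For $0<t\le t_1$, let $\sigma:=(2/\ul+D(t))^{-1}$. Using \eqref{G3} with $K=2$ for $r^2\le\sigma$, and \eqref{G2} with the mass bound for $r^2>\sigma$, we obtain
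\[
\|u(\cdot,t)\|_{L^2(\Om)}^2\le C(\ul^{-1}+D(t)).
\]
Since $\lam(0)\le C\ell^2$, this also holds for $t\le0$ if we set $D:=0$ there. By \eqref{duh}, \eqref{sg} and \eqref{D},
\begin{equation}\label{gradv}
\|\na v(\cdot,t)\|_{L^3(\Om)}\le C+C\int_0^{\ul}s^{-\frac23}\big(\ul^{-\frac12}+D^{\frac12}(t-s)\big)ds+C\int_{\ul}^\infty s^{-\frac76}ds\le C\ul^{-\frac16}
\end{equation}
for $t\le t_1$.

Let $N=u(x_0,t_0)$ be the maximum of $u$ on $\bom\times[0,t_1]$. We may assume that $N\ul$ is so large that $N\ge\max\{2\|u_0\|_{L^\infty(\Om)},4A/|\Om|\}$. For $k\ge N/2$ and $t\in[0,t_0]$ let
\[
\omega:=\frac{|x-x_0|^2+t_0-t}{\ul},\qquad z:=(u-N\omega-k)_+,\qquad S_k(t):=\{z(\cdot,t)>0\},\qquad\mu(k):=\sup_t|S_k(t)|.
\]
Where $z>0$ we have $\frac N2\le u\le N$ and $\omega<\frac12$. On this set $v$ is comparable to $v(x_0,t_0)$, because $v\ge c$ and $v(x,t)=V(\max\{|x|^2,\ul\},t)+O(1)=v(x_0,t_0)+O(1)$. Moreover, $\mu(k)\le\min\{\pi\ul,2A/N\}$ and $z(\cdot,0)=0$.

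If $z\not\equiv0$, consider a time at which $\io z^2$ is maximal. At this time,
\[
0\le\frac12\frac d{dt}\io z^2=-\io uv(\na z+N\na\omega-u\na v)\cdot\na z+\frac N{\ul}\io z.
\]
Young's inequality and \eqref{gradv} then give
\[
\io|\na z|^2\le CN^2\int_{S_k}\big(\ul^{-1}+|\na v|^2\big)\le CN^2\big(\mu(k)/\ul\big)^{\frac13}.
\]
As $\mu(k)\le|\Om|/2$, the Sobolev--Poincar\'e inequality yields $\io z^2\le C\mu(k)\io|\na z|^2$. Therefore
\[
(k'-k)^2\mu(k')\le CN^2\ul^{-\frac13}\mu(k)^{\frac43}\qquad\mbox{for }k'>k\ge\frac N2.
\]
By Stampacchia's iteration \cite[Ch.~II, Lemma B.1]{KiSt}, $\mu$ vanishes at $k=\frac N2+CN(\mu(\frac N2)/\ul)^{1/6}$. But $\mu(k)>0$ for $k<N$, and $\mu(\frac N2)\le2A/N$. Hence $N\ul\le C$.

Since $u$ is unbounded, it follows that $\liminf_{t'\nearrow T}\lam(t')=0$. Now \eqref{v4} gives the second claim.
\qed

\section{The mass outside the core}\label{s5}

From \eqref{G1}, \eqref{G2} and \eqref{v2} we obtain
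\begin{equation}\label{tail}
u(r,t)\le Cs^{2\delta}r^{-2-2\delta}+CD(t)\ln\frac{er}s\qquad\mbox{for }\sqrt{\lam(t)}\le s\le r\le R.
\end{equation}
On average in time, this controls the mass up to radii slightly below $\lam^{1/4}$. The next lemma covers all larger radii. In particular, it prevents additional mass from reaching the origin just at the time $T$. We put $\gamma:=\delta/48$.

\begin{lem}\label{lem_out}
For all $t_1\in(0,T)$ and $\tau_0\ge2\lam(t_1)$,
\begin{equation}\label{out}
\int_{\Om\cap\{|x|\ge\lam(t_1)^{1/4+\gamma}\}}\big(u(\cdot,t_1)-C\tau_0^{-3/5}\big)_+\le C\tau_0^{\gamma/2}.
\end{equation}
\end{lem}
\proof
By mass conservation we may assume that $\tau_0$ is smaller than any given constant depending on $A$ and $R$. Let $\tau=\tau(t):=\lam(t_1)+t_1-t$. We consider times $t\in[0,t_1]$ with $\tau\le\tau_0$, and set
\[
r_1:=\tau^{\frac13},\qquad r_2:=\tau^{\frac14+\gamma}.
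\]
By \eqref{v4} and \eqref{inf}, $c\lam(t)\le\tau\le C(T-t)$. Thus $\sqrt{\lam(t)}\le C\sqrt\tau\le r_1\le r_2/2$, and \eqref{tail} and \eqref{D} give
\begin{equation}\label{o1}
u\le C\tau^\delta r^{-2-2\delta}+CD|\ln\tau|\quad\mbox{for }r\ge r_1,\qquad\mbox{and}\qquad\int_0^tD^2\le C|\ln\tau|.
\end{equation}

{\bf Step 1: A barrier and a cut-off function.} For $r_1\le r\le R$ let
\[
\xi(r,t):=\int_{r_1}^r\frac{2\,ds}{s\,v(s,t)e^{2v(s,t)}},\qquad J:=\tau_0^{-\frac65},\qquad\ou:=e^v\sqrt{J\xi},\qquad\chi:=\min\Big\{\frac\xi{\xi(r_2,t)},1\Big\}.
\]
Write $B(r):=v(r)^{-1}e^{-2v(r)}$. By \eqref{v} and \eqref{v2},
\begin{equation}\label{o2}
\xi_r(s)\le C\frac{s^3}{r^4}B(r)\ \mbox{ for }r_1\le s\le r,\qquad\xi(r)\le CB(r),\qquad\xi(r)\ge cB(r)\ \mbox{ for }r\ge2r_1.
\end{equation}
Using \eqref{v} once more, we infer that
\begin{equation}\label{o3}
\ou\le C\tau_0^{-\frac35},\qquad\mbox{and}\qquad\ou\ge\tau_0^{-\frac47}\ \mbox{ for }r\ge2\tau_0^{\frac13}.
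\end{equation}
In particular, the set $\{u>\ou\}$ has area at most $C\tau_0^{4/7}$. Furthermore, \eqref{o2} and the Cauchy--Schwarz inequality show that
\begin{equation}\label{o4}
\xi_t(r)=\frac{r_1\xi_r(r_1)}{3\tau}-\int_{r_1}^r\Big(2+\frac1v\Big)v_t\xi_r\,ds,\qquad\mbox{with}\qquad\int_{r_1}^r|v_t|\xi_r\,ds\le\frac{CD}r\sqrt{\xi(r)B(r)}.
\end{equation}

{\bf Step 2: Kato's inequality.} With $\rho:=ue^{-v}$, the first equation in \eqref{0} reads $ru_t=((\rho^2)_r/\xi_r)_r$. The function $z:=\rho^2-J\xi$ has the sign of $u-\ou$. It satisfies $ru_t=(z_r/\xi_r)_r$, and $z_r/\xi_r=-J<0$ at $r=R$. Hence for any smooth convex nondecreasing $\Theta\ge0$,
\[
\int_{r_1}^R\chi\Theta'(z)u_t\,r\,dr\le-\int_{r_1}^R\frac{\chi_r}{\xi_r}\,\partial_r\Theta(z)\,dr=\frac{\Theta(z(r_1))-\Theta(z(r_2))}{\xi(r_2)}\le\frac{\Theta(\rho^2(r_1))}{\xi(r_2)}.
\]
We let $\Theta$ approach the positive part. The function $X(t):=\int_{r_1}^R\chi(u-\ou)_+\,r\,dr$ is continuous, and locally Lipschitz for $t>0$, and we obtain
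\begin{equation}\label{o5}
X'\le\frac{\rho^2(r_1)}{\xi(r_2)}+\int_{r_1}^{r_2}|\chi_t|u\,r\,dr+\int_{\{u>\ou\}}(-\ou_t)_+\,r\,dr\qquad\mbox{a.e.}
\end{equation}

{\bf Step 3: The three terms in \eqref{o5}.} Since $r_1/r_2\le\tau^{1/16}$, it follows from \eqref{o2}, \eqref{v2} and \eqref{G2} that
\[
\frac{\rho^2(r_1)}{\xi(r_2)}\le C|\ln\tau|\Big(\frac{r_1}{r_2}\Big)^{4+4\delta}(r_1^{-4}+D^2)\le C|\ln\tau|\big(\tau^{8\gamma-1}+\tau^{\frac14}D^2\big).
\]
Next, \eqref{o2}, \eqref{o4} and $|r_2'|\le r_2/\tau$ imply $|\chi_t|\le C(\tau^{-1}+D/r_2)$. By \eqref{o1} and the mass bound,
\[
\int_{r_1}^{r_2}|\chi_t|u\,r\,dr\le C\tau^{\frac\delta3-1}+C\tau^{2\gamma-\frac12}|\ln\tau|D+C\tau^{-\frac14-\gamma}D.
\]
Finally, the first summand of $\xi_t$ in \eqref{o4} is positive, so that $-\ou_t\le C\sqrt J(|v_t|+D/r)$. The last term in \eqref{o5} is therefore at most
\[
C\sqrt J\,D\,|\{u>\ou\}|^{\frac12}\le C\tau_0^{-\frac35+\frac27}D\le C\tau_0^{-\frac13}D.
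\]
By Young's inequality, $X'\le C(\tau^{\gamma-1}+\tau^\gamma D^2+\tau_0^{-1/3}D)$. We integrate, using \eqref{o1} on dyadic intervals for the second summand and \eqref{D} for the third. This shows that
\begin{equation}\label{o6}
X(t_1)\le X(t_0)+C\tau_0^{\gamma/2}\qquad\mbox{whenever }t_0\in[0,t_1]\mbox{ and }\tau(t_0)\le\tau_0.
\end{equation}

{\bf Step 4: The choice of $t_0$.} If $\tau(0)>\tau_0$, then \eqref{o1} provides $t_0>0$ with $\tau(t_0)\in[\frac{\tau_0}2,\tau_0]$ and $D^2(t_0)\le C\tau_0^{-1}|\ln\tau_0|$. At this time,
\begin{equation}\label{o7}
u\le C\tau^\delta r^{-2-2\delta}+\tau_0^{-\frac47}\qquad\mbox{for }r\ge r_1.
\end{equation}
If $\tau(0)\le\tau_0$, we take $t_0=0$. By Lemma~\ref{lem_init}, $\tau(0)\ge c\ell^2$, whence $r_1(0)\ge\ell$. So $u_0\le A$ for $r\ge r_1(0)$, and \eqref{o7} holds again. In both cases \eqref{o3} gives $X(t_0)\le C\tau_0^{\delta/3}+C\tau_0^{2/3-4/7}$. Since $\chi=1$ for $r\ge r_2$, the claim follows from \eqref{o6} and \eqref{o3}.
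\qed

We can now identify the limit of $u$ at the blow-up time. For each $r\in(0,R)$ we fix $\varphi_r\in C_0^\infty(B_r;[0,1])$ with $\varphi_r=1$ on $B_{r/2}$.

\begin{lem}\label{lem_mass}
There are $\ms\in[4\pi,\io u_0)$, $p>1$ and $\us\in L^p(\Om)$ such that \eqref{t1} holds. Moreover,
\begin{equation}\label{core}
\int_{\{|x|<\lam(t)^{1/4+\gamma}\}}u(\cdot,t)\to\ms\qquad\mbox{as }t\nearrow T,
\end{equation}
and
\begin{equation}\label{quant}
\Big|\ms-\io\varphi_ru(\cdot,t)\Big|\le Cr^\gamma+C_r(T-t)^{\frac17}\qquad\mbox{for all }r\in(0,R)\mbox{ and }t\in[0,T).
\end{equation}
\end{lem}
\proof
If $\varphi\in C^1(\bom)$ is constant near the origin, then \eqref{v}, \eqref{G2} and the mass bound give
\begin{equation}\label{flux}
\Big|\frac d{dt}\io\varphi u\Big|\le\io uv|g||\na\varphi|\le C_\varphi(1+D^{\frac32}).
\end{equation}
The right-hand side is integrable by \eqref{D}. As such $\varphi$ are dense in $C^0(\bom)$, $u(\cdot,t)$ converges to a measure as $t\nearrow T$. Since $\lam(t)\to0$, Lemma~\ref{lem_out} shows that the restrictions of $u(\cdot,t)$ to $\{|x|\ge\lam(t)^{1/4+\gamma}\}$ are uniformly integrable along each sequence $t\nearrow T$. They therefore converge weakly in $L^1(\Om)$ to some $\us$, and \eqref{t1} and \eqref{core} hold with $\ms:=\io u_0-\io\us$.

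By weak lower semicontinuity, $\io(\us-C\tau_0^{-3/5})_+\le C\tau_0^{\gamma/2}$ for all $\tau_0>0$. Hence $\us\in L^p(\Om)$ for some $p>1$, and the choice $\tau_0=r^3$ gives $\int_{B_r}\us\le Cr^\gamma$. Integrating \eqref{flux} over $(t,T)$ now proves \eqref{quant}.

We next apply \eqref{steep} with $\sigma=\lam(t)$ and $\sigma'=K\lam(t)$, and let $t\nearrow T$. By \eqref{t1}, $\limsup w(s,t')\le\frac{\ms}{4\pi}$ as $(s,t')\to(0,T)$. Thus $\ln K-C\le\frac{\ms}{4\pi}\ln K$ for all $K>1$, so that $\ms\ge4\pi$.

Finally, let $0\not\equiv\zeta\in C_0^\infty(\Om\setminus\{0\})$ be radial. Testing the second equation by $\zeta^2v$ gives $\io\zeta^2v_r^2\le C_\zeta(1+D)$. Consequently,
\[
\frac d{dt}\io\zeta^2\ln u=\io\zeta^2\frac{vg^2}u+\io vg\,(\zeta^2v_r-2\zeta\zeta_r)\ge-C_\zeta(1+D^{\frac32}).
\]
So $\io\zeta^2\ln u$ is bounded from below on $(0,T)$. By Jensen's inequality, $\io\zeta^2\us>0$, and therefore $\ms<\io u_0$.
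\qed

\section{Construction and properties of rescaled limits}\label{s6}

In this section the solution is fixed. Let $I=(-\infty,0)$ or $I=\R$. Let $t_k\le T$ and $\lam_k>0$ satisfy $t_k\to T$ and $\lam_k\to0$, and put $\theta_k(s):=t_k+\lam_ks$. We assume that for each compact interval $I'\subset I$ there is $c'>0$ such that
\begin{equation}\label{hyp}
\theta_k(s)<T\quad\mbox{and}\quad c'\lam_k\le\ul(\theta_k(s))\le\lam(\theta_k(s))\le\frac{\lam_k}{c'}\qquad\mbox{for all }s\in I'\mbox{ and large }k.
\end{equation}
We define
\[
u_k(y,s):=\lam_ku(\sqrt{\lam_k}\,y,\theta_k(s)),\qquad v_k(y,s):=v(\sqrt{\lam_k}\,y,\theta_k(s))-v(0,\theta_k(-1)).
\]
The point of the next lemma is that no part of $\ms$ is lost in the limit.

\begin{lem}\label{lem_lim}
Along a subsequence, $u_k\to\hu$ in $L^1_{loc}(\R^2\times I)$ and $v_k\to\hv$ in $C^0_{loc}(\R^2\times I)$, where $(\hu,\hv)$ is a classical solution of \eqref{lim}. Let
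\[
\Lambda(s):=\limsup_{k\to\infty}\frac{\lam(\theta_k(s))}{\lam_k},\qquad Z(s):=\int_{\R^2}e^{\hv(\cdot,s)},\qquad\varrho(y,s):=|y|+\sqrt{\Lambda(s)}.
\]
Then \eqref{v1}--\eqref{v4} hold for $(\hv,\Lambda)$ in place of $(v,\lam)$, with no upper restriction on $r$, and
\begin{equation}\label{limest}
c\le\frac{Z(s)}{\Lambda(s)e^{\hv(0,s)}}\le C,\qquad\hu\le\frac{C\Lambda^\delta}{\varrho^{2+2\delta}},\qquad\varrho|\na\hv|+\varrho^2|\hv_s|+\varrho^3|\na\hv_s|\le C.
\end{equation}
\end{lem}
\proof
By \eqref{hyp}, Corollary~\ref{cor_v} and Lemma~\ref{lem_inf}, $u_k$ and $v_k$ are locally bounded. Moreover, $\partial_sv_k=\Delta v_k+u_k-\lam_kv$, where the last term is locally of order $\lam_k|\ln\lam_k|$. By interior $W^{2,1}_p$ estimates \cite{LSU}, a subsequence of $(v_k)$ converges locally uniformly. The estimates \eqref{v1}--\eqref{v4} pass to the limit. They show that $Z$ is finite and continuous and obeys \eqref{limest}.

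Fix a compact interval $I'\subset I$; in this paragraph, constants may depend on $I'$ and $c'$. Let $\rho_k(s)$ be the value of $u_ke^{-v_k}$ on $|y|=1$, which is bounded on $I'$. By \eqref{D}, \eqref{inf} and \eqref{hyp},
\[
\int_{I'}D(\theta_k(s))\,ds\le C\lam_k^{-\frac12}|\ln\lam_k|^{\frac12}.
\]
Hence \eqref{G1} gives $u_k-\rho_ke^{v_k}\to0$ in $L^1(B_K\times I')$ for each $K>0$. If $K$ is large, then by \eqref{tail} the mass of $u$ at time $t=\theta_k(s)$ in the annulus $K\sqrt{\lam_k}\le|x|\le\lam(t)^{1/4+\gamma}$ is at most
\[
CK^{-2\delta}+C\lam_k^{\frac12+2\gamma}|\ln\lam_k|D(\theta_k(s)).
\]
Combining this with \eqref{core}, we find that
\[
\limsup_{k\to\infty}\int_{I'}\Big|\rho_k(s)\int_{B_K}e^{\hv(\cdot,s)}-\ms\Big|\,ds\le CK^{-2\delta}.
\]
Letting $K\to\infty$ shows that $\rho_k\to\ms/Z$ in $L^1(I')$. This proves the convergence of $u_k$, the equation \eqref{lim} and the bound for $\hu$.

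Given $(y,s)$, let $\varrho_0:=\varrho(y,s)$. By \eqref{v4}, $\varrho$ is comparable to $\varrho_0$ on $B_{c\varrho_0}(y)\times(s-c\varrho_0^2,s]$ if $c$ is small. On this cylinder $\hu\le C\varrho_0^{-2}$, and the oscillation of $\hv$ is bounded by \eqref{v1}--\eqref{v3}. After scaling to unit size and subtracting a constant, the equation becomes $f_s=\Delta f+b(s)e^f$, with $f$ bounded and $b$ bounded and continuous. Interior $W^{2,1}_p$ estimates for $f$ and its successive spatial derivatives give classical regularity and the remaining bounds in \eqref{limest}.
\qed

Although $\hv$ has infinite Dirichlet energy, differences of energies are finite. Let $W:=-r\hv_r$, which is bounded by \eqref{limest}, and put
\[
E_\tau(s):=\int_{\sqrt{\Lambda(s)}}^{\sqrt\tau}\big(\pi W^2-\ms W+2\ms\big)\frac{dr}r\qquad\mbox{for }\tau\ge\Lambda(s).
\]
The quadratic polynomial herein has the discriminant $\ms(\ms-8\pi)$. Therefore
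\begin{equation}\label{E}
|E_\tau(s)|\le C\ln\frac\tau{\Lambda(s)},\qquad\mbox{and}\qquad E_\tau(s)\ge0\ \mbox{ if }\ms\le8\pi.
\end{equation}

\begin{lem}\label{lem_E}
If $s_1<s_2$ belong to $I$ and $\tau\ge\max\{s_2-s_1,\Lambda(s_1),\Lambda(s_2)\}$, then
\[
\int_{s_1}^{s_2}\int_{\R^2}\hv_s^2\le E_\tau(s_1)-E_\tau(s_2)+C.
\]
\end{lem}
\proof
We test \eqref{lim} by $\hv_s$ on large balls. By \eqref{limest} the boundary terms vanish in the limit, and
\[
\int_{s_1}^{s_2}\int_{\R^2}\hv_s^2=\frac12\int_{\R^2}\big(|\na\hv(\cdot,s_1)|^2-|\na\hv(\cdot,s_2)|^2\big)+\ms\ln\frac{Z(s_2)}{Z(s_1)}.
\]
The region $|y|\ge\sqrt\tau$ contributes $O(1)$, because $|\partial_s|\na\hv|^2|\le C|y|^{-4}$. For $s\in\{s_1,s_2\}$, \eqref{limest} and \eqref{v1} give
\[
\frac12\int_{B_{\sqrt\tau}}|\na\hv|^2=\pi\int_{\sqrt\Lambda}^{\sqrt\tau}W^2\frac{dr}r+O(1),\qquad\ln Z=\hv(\sqrt\tau,s)+\ln\tau+\int_{\sqrt\Lambda}^{\sqrt\tau}(W-2)\frac{dr}r+O(1).
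\]
Since $|\hv(\sqrt\tau,s_2)-\hv(\sqrt\tau,s_1)|\le C$ by \eqref{v3}, the claim follows.
\qed

This leads to the Liouville property announced in the introduction.

\begin{lem}\label{lem_Liou}
If $I=\R$ and $\inf_\R\Lambda>0$, then $\ms=8\pi$.
\end{lem}
\proof
Suppose that $\ms\ne8\pi$; constants may now depend on the limit. With $U:=\int_0^r\hu\,r'dr'$, the computation leading to \eqref{poh} gives
\[
\Big|r^2\hu-\frac12U(4-U)\Big|\le Cr\|\hv_s(\cdot,s)\|_{L^2(\R^2)}.
\]
At $r=K\sqrt{\Lambda(s)}$, both $r^2\hu$ and $|U-\frac{\ms}{2\pi}|$ are at most $CK^{-2\delta}$. As $\frac{\ms}{2\pi}\notin\{0,4\}$, a large fixed $K$ yields
\[
\int_{\R^2}\hv_s^2(\cdot,s)\ge\frac c{\Lambda(s)}\qquad\mbox{for all }s\in\R.
\]
Let $F(\tau):=\int_{-\tau}^\tau\frac{ds}{\Lambda(s)}$. We have $c\le\Lambda(s)\le C(1+|s|)$ by hypothesis and \eqref{v4}. This, Lemma~\ref{lem_E} and \eqref{E} show that
\[
c\ln\tau\le F(\tau)\le C\ln\tau\qquad\mbox{for }\tau\ge2.
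\]
By the upper bound, $F(2\tau)-F(\tau)\le C$ for arbitrarily large $\tau$. For each such $\tau$ there are $s_1\in[-2\tau,-\tau]$ and $s_2\in[\tau,2\tau]$ with $c\tau\le\Lambda(s_i)\le C\tau$. Applying Lemma~\ref{lem_E} and \eqref{E} to these times, with a fixed multiple of $\tau$, gives $F(\tau)\le C$. This contradicts the lower bound.
\qed

\section{The blow-up rate and the size of the collapse}\label{s7}

In the next two lemmas, constants may depend on the solution.

\begin{lem}\label{lem_I1}
If $\ms\ne8\pi$, then
\begin{equation}\label{typeI}
\lam(t)\ge c(T-t)\qquad\mbox{for all }t\in[0,T).
\end{equation}
\end{lem}
\proof
For large $k$, let $t_k$ be the first time at which $\lam=\lam_k:=2^{-k}$. Then $t_k\nearrow T$. Suppose that $2^k(t_{k+1}-t_k)\to\infty$ along a subsequence. Then \eqref{v4} shows that \eqref{hyp} holds with $I=\R$, and $\Lambda\ge\frac12$. This is excluded by Lemma~\ref{lem_Liou}. Thus $t_{k+1}-t_k\le C2^{-k}$, and hence $T-t_k\le C2^{-k}$. As $\lam\ge2^{-k-1}$ on $[t_k,t_{k+1}]$, the claim follows.
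\qed

\begin{lem}\label{lem_I2}
If \eqref{typeI} holds, then $\ms>8\pi$, and $\F(t)\to-\infty$ as $t\nearrow T$.
\end{lem}
\proof
By \eqref{inf} and \eqref{typeI}, $\lam(t)$ is comparable to $T-t$. Let $K>1$, $K\tau<\min\{T,R^2\}$ and $|x|^2\le\tau$. Corollary~\ref{cor_v} gives, with $C$ independent of $K$,
\[
v(x,T-K\tau)\le v(\sqrt{K\tau},T-K\tau)+C\le v(\sqrt{K\tau},T-\tau)+C\le v(x,T-\tau)-\ln K+C.
\]
We can therefore fix $K$ such that for all small $\tau$,
\begin{equation}\label{grow}
v(x,T-\tau)-v(x,T-K\tau)\ge1\qquad\mbox{if }|x|^2\le\tau.
\end{equation}
By the Cauchy--Schwarz inequality, $\int_{T-K\tau}^{T-\tau}\io v_t^2\ge\pi/K$. So $\F(t)\to-\infty$ by \eqref{energy}.

Condition \eqref{hyp} holds with $t_k=T$, $I=(-\infty,0)$ and any $\lam_k\searrow0$, and then $\Lambda(s)$ is comparable to $|s|$. The limit $\hv$ inherits \eqref{grow}, with $0$ in place of $T$ and for all $\tau>0$. Hence $\int_{-\infty}^{-1}\int_{\R^2}\hv_s^2=\infty$. If $\ms\le8\pi$, however, Lemma~\ref{lem_E} and \eqref{E}, applied with $s_2=-1$ and $\tau=C|s_1|$, bound $\int_{s_1}^{-1}\int_{\R^2}\hv_s^2$ independently of $s_1<-1$. Thus $\ms>8\pi$.
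\qed

Both theorems now follow.\medskip

\noindent{\bf Proof of Theorem~\ref{theo1}.}\quad
Choose $A\ge T$ with $(u_0,v_0)\in\mathcal I(A)$. Lemma~\ref{lem_mass} gives \eqref{t1} and $\ms<\io u_0$. By Lemmas~\ref{lem_I1} and \ref{lem_I2}, $\ms\ge8\pi$, and $\ms>8\pi$ is equivalent to \eqref{typeI}. By Lemma~\ref{lem_inf}, \eqref{typeI} implies \eqref{t2}. The converse holds because $a(\sigma,t)\le\sigma\sup_{t'\le t}\|u(\cdot,t')\|_{L^\infty(\Om)}$. This proves (i). Part (ii) is Lemma~\ref{lem_lim} with $t_k=T$ and $I=(-\infty,0)$, where $\Lambda(s)$ is comparable to $|s|$.
\qed

\noindent{\bf Proof of Theorem~\ref{theo2}.}\quad
(i) Suppose that $T<\infty$ and $\ms>8\pi$ for $(u_0,v_0)$. Let $(u_0^n,v_0^n)$ be data as in \eqref{init} converging to $(u_0,v_0)$, with maximal existence times $T_n$. All these data lie in one class $\mathcal I(A)$ with $A>T+1$. For $t<T$, Lemmas~\ref{lem_loc} and \ref{lem_en} give
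\[
t\le\liminf_{n\to\infty}T_n\qquad\mbox{and}\qquad\limsup_{n\to\infty}\min\{T_n,A\}\le t+Ce^{c\F(t)}.
\]
Since $\F(t)\to-\infty$ by Lemmas~\ref{lem_I1} and \ref{lem_I2}, it follows that $T_n\to T$. In particular, \eqref{quant} applies for large $n$, with constants independent of $n$. By Lemma~\ref{lem_loc}, the collapse masses $\ms^n$ satisfy
\[
\limsup_{n\to\infty}|\ms^n-\ms|\le Cr^\gamma+C_r(T-t)^{\frac17}.
\]
Letting $t\nearrow T$ and then $r\searrow0$ gives $\ms^n\to\ms$. Hence $\ms^n>8\pi$ for large $n$.\smallskip

(ii) Choose $8\pi<M_1<M<M_2<m$ and a nonnegative radial $\psi\in C_0^\infty(B_1)$ with $\int\psi=1$. For $\mu\in[M_1,M_2]$ and small $\ell>0$ let
\[
u_0(x):=\frac\mu{\ell^2}\psi\Big(\frac x\ell\Big)+\frac{m-\mu}{|\Om|},\qquad v_0:=(1-\Delta)^{-1}u_0.
\]
Below, constants are independent of $\mu$ and $\ell$. We have $\io u_0=m$ and $v_0\ge(m-M_2)/|\Om|$. The logarithmic singularity of the Green function gives $v_0\ge\frac\mu{2\pi}\ln\frac1\ell-C$ in $B_\ell$. Therefore
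\[
\F(u_0,v_0)=\io u_0\ln u_0-\frac12\io u_0v_0\le-\frac{\mu(\mu-8\pi)}{4\pi}\ln\frac1\ell+C.
\]
All these data thus belong to one class $\mathcal I(A)$, and Lemma~\ref{lem_en} shows that $T\to0$ as $\ell\searrow0$, uniformly in $\mu$. For $r\ge2\ell$, \eqref{quant} at $t=0$ yields
\[
|\ms-\mu|\le Cr^\gamma+C_rT^{\frac17}.
\]
So $\ms\to\mu$ uniformly on $[M_1,M_2]$ as $\ell\searrow0$. Fix $\ell$ so small that $\ms>8\pi$ for all $\mu$, that $\ms<M$ for $\mu=M_1$, and that $\ms>M$ for $\mu=M_2$. By (i), $\ms$ is a continuous function of $\mu$, and hence it takes the value $M$.
\qed

\end{document}
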